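\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{corr}{Corollary}[section]

\newcommand{\Res}{\operatorname{Res}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}

\def\S{{\mathbb S}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\P{{\mathcal P}}
\def\Rho{{\sf P}}
\def\f{{\frac{n}{2}}}

\numberwithin{equation}{section}

\title[Recursive formulas for GJMS-operators]
{On the recursive formulas for GJMS-operators and $Q$-curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Juhl's recursive formulas for the conformally
covariant powers of the Laplacian (GJMS-operators) and for Branson's
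$Q$-curvatures. It covers all orders for which these are defined, and metrics
of any signature. Both formulas are read off from one partial fraction
expansion, that of the formal solution of the ambient Laplace equation as a
function of the degree of homogeneity. No combinatorial summation identity is
used. As consequences, we obtain Juhl's explicit formulas, the summation
formulas on spheres and pseudo-spheres, the formulas for $P_6$ and $P_8$, and
the conformal variation of the primary parts.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

On a pseudo-Riemannian manifold $(M,g)$ of dimension $n \ge 3$, the Laplacian
and its square become conformally covariant after the addition of suitable
curvature terms. The results are the Yamabe operator $P_2$ and the Paneitz
operator $P_4$. Graham, Jenne, Mason and Sparling \cite{GJMS} continued this
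sequence by operators $P_{2N} = \Delta^N + \cdots$ which satisfy
\begin{equation}\label{covar}
e^{(\f+N)\varphi} \circ P_{2N}(e^{2\varphi}g)
= P_{2N}(g) \circ e^{(\f-N)\varphi}, \quad \varphi \in C^\infty(M).
\end{equation}
Their constant terms give rise to Branson's $Q$-curvatures $Q_{2N}$ \cite{B}.
These objects are defined if $n$ is odd, if $2N \le n$, or if $g$ is locally
conformally flat. In these cases we call $N \ge 1$ {\em admissible}.

In \cite{J-power}, Juhl discovered that $P_{2N}$ differs from a universal
polynomial in $P_2,\dots,P_{2N-2}$ only by an operator of {\em second} order.
The first two instances say that
$$
P_4 - P_2^2 \quad \mbox{and} \quad P_6 - 2(P_2P_4 + P_4P_2) + 3P_2^3
$$
have order at most two. The purpose of the present paper is to give a simple
proof of the general statement and of its companion for $Q$-curvatures.

We need two pieces of notation. First, for a composition
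$I = (I_1,\dots,I_\ell)$ of $N = |I| = I_1+\cdots+I_\ell$ into positive
integers, let $P_{2I} = P_{2I_1} \circ \cdots \circ P_{2I_\ell}$ and
\begin{equation}\label{m-def}
m_I = (-1)^{\ell-1} N!(N\!-\!1)! \prod_{j=1}^\ell \frac{1}{I_j!(I_j\!-\!1)!}
\prod_{j=1}^{\ell-1} \frac{1}{I_j+I_{j+1}}.
\end{equation}
When we write $I=(J,a)$, the composition $J$ may be empty; then $P_{2J}$ is
the identity. We set
$$
\M_{2N} = \sum_{|I|=N} m_I P_{2I} = P_{2N} - \P_{2N}.
$$
Since $m_{(N)}=1$, the {\em primary part} $\P_{2N}$ contains only
GJMS-operators of lower order.

Second, let $r^{-2}(dr^2+g_r)$ be the even Poincar\'e-Einstein metric of $g$
\cite{FG-book}. We use the variable $s = r^2/4$, write $h_s = g_r$, and denote
derivatives in $s$ by a prime. Let
$$
w = \sqrt{\vol(h_s)/\vol(g)} = \sum_{k \ge 0} w_{2k} (4s)^k
$$
and
\begin{equation}\label{H-def}
\H(s) = -\delta(h_s^{-1} d)
- \frac{s w'' + (1-\f) w' - \delta(h_s^{-1} dw)}{w}
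= \sum_{j \ge 1} H_j s^{j-1}.
\end{equation}
Here $\delta$ is the negative divergence of $g$, so that $\Delta = -\delta d$,
and symmetric bilinear forms are identified with endomorphisms by means of
$g$. The fraction acts by multiplication. Thus each $H_j$ is a formally
self-adjoint operator on $M$ of order at most two.

\begin{thm}[{\bf Recursive formulas}]\label{main}
For all admissible $N$,
\begin{equation}\label{main-P}
\M_{2N} = (N\!-\!1)!^2 \, H_N
\end{equation}
and
\begin{equation}\label{main-Q}
\sum_{|J|+a=N} m_{(J,a)} (-1)^a P_{2J}(Q_{2a})
= 2^{2N} N!(N\!-\!1)! \, w_{2N}.
\end{equation}
\end{thm}

The non-constant part of \eqref{main-P} is Conjecture 11.1 of \cite{J-power}
(Conjecture 4.1 in the locally conformally flat case), and \eqref{main-Q} is
its Conjecture 9.2. That paper establishes special cases. In particular, it
proves $\M_{2N} = N!(N-1)!P_2$ on round spheres by hypergeometric summations
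due to Krattenthaler. It also proves, by conformal variation, that the
proposed formula for $P_8$ defines a conformally covariant operator in
dimension $8$. We shall recover these theorems from Theorem \ref{main}.

The general formulas were first proved by Juhl \cite{J-Q}, \cite{J-ex} using
his theory of residue families. The most direct proof known to us is that of
Fefferman and Graham \cite{FG-Juhl}. It has four steps.
\begin{itemize}
\item Conjugation of the ambient Laplacian by $w$ produces $\H(s)$.
\item A combinatorial identity, proved by means of a double recursion and
Jacobi polynomials, expresses $P_{2N}$ and $Q_{2N}$ in terms of the $H_j$ and
$w_{2j}$.
\item A summation lemma of Krattenthaler inverts the formula for $P_{2N}$.
\item A further, more involved, inversion treats $Q_{2N}$.
\end{itemize}
Another derivation of the formula for $P_{2N}$ in the second step is given in
\cite{CY}. We keep the first step. The other three are replaced by the
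partial fraction expansion in Section \ref{residues}, which treats operators
and $Q$-curvatures at the same time.

We illustrate the argument for $N=2$. The formal solution of the conjugated
ambient Laplace equation in degree $\nu-\f$ has the Taylor coefficients
$1,T_1(\nu),T_2(\nu),\dots$, where
$$
2T_2(\nu) = \frac{1}{\nu-2} \left( H_2 + \frac{H_1^2}{\nu-1} \right)
= \frac{P_4}{\nu-2} - \frac{P_2^2}{\nu-1}.
$$
The first expression comes from the differential equation, and the second
from the residues. Multiplying by $\nu$ and letting $\nu \to \infty$ gives
$H_2 = P_4 - P_2^2$. In general, the residues at $\nu=a$ are governed by the
solution for $\nu=-a$. Evaluating a fraction $1/(\nu-I_j)$ at $\nu = -I_{j+1}$
then produces the denominators $I_j+I_{j+1}$ in \eqref{m-def}.

The ingredients have precedents. That GJMS-operators are obstructions to
formal solutions, or residues of these solutions, goes back to \cite{GJMS}
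and \cite{GZ}. The relation between $\nu=a$ and $\nu=-a$ (Lemma
\ref{reflect}) is an operator version of a relation in Gasymov's inverse
spectral theory for scalar potentials $\sum_{j\ge 1} q_j e^{ijx}$ \cite{Ga}
(see also \cite{V}). It also corresponds to the factorization identities of
residue families. In \cite{J-Q}, Juhl proved \eqref{main-Q} by computing the
leading coefficient of an interpolation polynomial determined by such
identities, and Remark 2.1 there states a closed formula of the same shape as
our \eqref{expansion}. What we add is the observation that this mechanism,
applied to the inhomogeneous equation in the normalization of \cite{FG-Juhl},
proves all of Theorem \ref{main} at once. No result of \cite{J-power},
\cite{J-Q}, \cite{J-ex} or \cite{FG-Juhl} is assumed.

The paper is organized as follows. In Section \ref{ambient}, we recall the
definitions and carry out the conjugation. Section \ref{residues} contains
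the partial fraction expansion and the proof of Theorem \ref{main}. The
remaining sections are not needed for that proof. They derive the explicit
formulas (Section \ref{explicit}) and the theorems of \cite{J-power} on
spheres (Section \ref{spheres}), on $P_6$ and $P_8$ (Section \ref{fourth}),
and on conformal variation (Section \ref{variation}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The operators $L_\nu$}\label{ambient}

The ambient metric of $g$ is $2\rho\,dt^2 + 2t\,dt\,d\rho + t^2 g_r$ with
$\rho = -r^2/2$ and $t>0$ \cite{FG-book}. In the variable $s$, it reads
\begin{equation}\label{amb}
\tilde g = -4s\,dt^2 - 4t\,dt\,ds + t^2 h_s.
\end{equation}
For even $n$ and general $g$, the Taylor series of $h_s$ is only partly
determined by $g$, and we fix any smooth choice. For locally conformally flat
$g$, we take $h_s = (1-2s\Rho)^2$, where $\Rho$ is the Schouten tensor. Let
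$\tilde\Delta$ be the Laplacian of $\tilde g$. The GJMS-operators are defined
by
\begin{equation}\label{P-def}
P_{2N} f = \tilde\Delta^N (t^{N-\f} \tilde f)|_{t=1,\,s=0},
\end{equation}
where $\tilde f$ is any function of $(s,x)$, $x \in M$, which equals $f$ at
$s=0$. The result does not depend on the extension $\tilde f$ \cite{GJMS}.
The $Q$-curvatures are given by
\begin{equation}\label{Q-def}
\begin{aligned}
(-1)^N \left(\f-N\right) Q_{2N} & = P_{2N}(1) && \mbox{if $2N \ne n$}, \\
(-1)^N Q_{2N} & = -\tilde\Delta^N (\log t)|_{t=1,\,s=0} && \mbox{if $2N=n$}.
\end{aligned}
\end{equation}
The second line is the form which Fefferman and Hirachi \cite{FH} gave to
Branson's definition by continuation in the dimension.

We introduce the operators
$$
L_\nu = s\,\partial_s^2 + (1-\nu)\,\partial_s + \H(s)
$$
on functions of $(s,x)$. The two lemmas of this section are due to Fefferman
and Graham \cite[Section 2]{FG-Juhl}. We include proofs.

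\begin{lemm}\label{conj}
For any function $u$ of $(s,x)$,
$$
w \, \tilde\Delta \big(t^{\nu-\f} u/w \big) = t^{\nu-\f-2} L_\nu u.
$$
\end{lemm}

\begin{proof}
The non-zero blocks of $\tilde g^{-1}$ are $\tilde g^{ts} = -1/(2t)$,
$\tilde g^{ss} = s/t^2$ and $t^{-2}h_s^{-1}$. The volume density of
$\tilde g$ is $w^2 \omega$ with $\omega = 2t^{n+1} dt\,ds \vol(g)$. Let
$\Box = \Div_\omega \grad_{\tilde g}$. The product rule gives
$$
w \tilde\Delta (F/w) = w^{-1} \Div_\omega (w \grad F - F \grad w)
= \Box F - (\Box w/w) F.
$$
On the other hand,
\begin{align*}
\Box (t^\gamma u) & = t^{-n-1} \left[ \partial_t \big(-\tfrac12 t^{n+\gamma}
u'\big) + t^{n+\gamma-1} \partial_s \big(-\tfrac{\gamma}{2} u + s u'\big)
\right] - t^{\gamma-2} \delta(h_s^{-1} du) \\
& = t^{\gamma-2} \left[ s u'' + \big(1-\gamma-\tfrac n2\big) u'
- \delta(h_s^{-1} du) \right].
\end{align*}
We use the latter formula with $\gamma = \nu-\f$ for $\Box F$, and with
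$\gamma=0$ for $\Box w$.
\end{proof}

For a function $b$ of $(s,x)$, we define
$$
\D_N b = (L_{2-N} L_{4-N} \cdots L_{N-2} \, b)|_{s=0} \in C^\infty(M).
$$
The product has $N-1$ factors; in particular, $\D_1 b = b|_{s=0}$.

\begin{lemm}\label{PQ}
We have $\D_N L_N u = 0$ whenever $u|_{s=0}=0$. Moreover,
$$
P_{2N} f = \D_N (\H f) \quad \mbox{for $f \in C^\infty(M)$}, \qquad
(-1)^N Q_{2N} = \D_N (w').
$$
\end{lemm}

\begin{proof}
Since $w=1$ at $s=0$, we may take $\tilde f = u/w$ in \eqref{P-def}. Applying
Lemma \ref{conj} $N$ times, we find
$$
P_{2N}(u|_{s=0}) = \D_N L_N u.
$$
This proves the first claim and, for $u=f$, the second. Next, \eqref{H-def}
shows that $L_\nu w = (\f-\nu) w'$. Hence $u=w$ gives
$P_{2N}(1) = (\f-N) \D_N(w')$, which is the last claim if $2N \ne n$.
Finally, we differentiate
$w \tilde\Delta (t^\gamma) = -\gamma t^{\gamma-2} w'$ at $\gamma=0$ and get
$w \tilde\Delta (\log t) = -t^{-2} w'$. If $2N=n$, then $N-1$ applications of
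Lemma \ref{conj} yield
$\tilde\Delta^N (\log t)|_{t=1,\,s=0} = -\D_N(w')$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Residues and the recursive formulas}\label{residues}

Let $b = \sum_{k \ge 1} b_k s^{k-1}$ be a formal series with coefficients in
$C^\infty(M)$. We solve $L_\nu u = -b$ by a formal series
$u = \sum_{k \ge 1} u_k(\nu) s^k$. This amounts to the recursion
\begin{equation}\label{rec}
k(\nu-k) \, u_k(\nu) = b_k + \sum_{j=1}^{k-1} H_j u_{k-j}(\nu),
\quad k \ge 1.
\end{equation}
By induction, $u_k(\nu)$ is a rational function of $\nu$ with values in a
finite-dimensional subspace of $C^\infty(M)$. Its only singularities are at
most simple poles at $\nu=1,\dots,k$. It vanishes at infinity, and
\begin{equation}\label{infty}
\lim_{\nu \to \infty} \nu \, u_k(\nu) = b_k/k.
\end{equation}
In the special case $b = \H f$, i.e., $b_k = H_k f$, we write
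$u_k(\nu) = T_k(\nu) f$. With $T_0 = 1$, the operators $T_k(\nu)$ are then
determined by
\begin{equation}\label{rec-T}
k(\nu-k) \, T_k(\nu) = \sum_{j=1}^k H_j T_{k-j}(\nu), \quad k \ge 1.
\end{equation}

The following two lemmas compute all residues.

\begin{lemm}\label{first}
For $a \ge 1$, we have $\D_a b = a!(a\!-\!1)! \Res_{\nu=a} u_a$.
\end{lemm}

\begin{proof}
Let $u = \sum_{0<k<a} u_k(a) s^k$. Then \eqref{rec} shows that
$$
b + L_a u = a \, (\Res_{\nu=a} u_a) \, s^{a-1} + O(s^a).
$$
We apply $\D_a$. By Lemma \ref{PQ}, the left-hand side gives $\D_a b$. For
$i=1,\dots,a-1$, the $i$-th factor $L_{a-2i}$ from the right in $\D_a$ maps
$$
\psi \, s^{a-i} + O(s^{a-i+1}) \quad \mbox{to} \quad
i(a-i) \, \psi \, s^{a-i-1} + O(s^{a-i}).
$$
The product of the numbers $i(a-i)$ is $(a-1)!^2$.
\end{proof}

\begin{lemm}\label{reflect}
For $a \ge 1$ and $i \ge 0$, we have
$\Res_{\nu=a} u_{a+i} = T_i(-a) \Res_{\nu=a} u_a$.
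\end{lemm}

\begin{proof}
Let $R_i = \Res_{\nu=a} u_{a+i}$. We take residues at $\nu=a$ in \eqref{rec}
for $k=a+i$, $i \ge 1$. As $b_k$ and $u_1,\dots,u_{a-1}$ have no pole there,
we obtain
$$
-i(a+i) R_i = \sum_{j=1}^i H_j R_{i-j}.
$$
This is the recursion \eqref{rec-T} for $k=i$ and $\nu=-a$. Hence
$R_i = T_i(-a) R_0$.
\end{proof}

\begin{prop}\label{partial}
For any $b$ and all admissible $N$,
\begin{equation}\label{expansion}
N!(N\!-\!1)! \, u_N(\nu)
= \sum_{|J|+a=N} \frac{m_{(J,a)}}{\nu-a} \, P_{2J}(\D_a b).
\end{equation}
\end{prop}

\begin{proof}
A rational function which vanishes at infinity is the sum of its polar parts.
Thus, by the two lemmas,
$$
u_N(\nu) = \sum_{a=1}^N \frac{1}{\nu-a} \,
\frac{T_{N-a}(-a) \, \D_a b}{a!(a\!-\!1)!}.
$$
We proceed by induction on $N$. The term $a=N$ accounts for the empty
composition $J$. For $k = N-a \ge 1$, the induction hypothesis for the series
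$\H f$, together with Lemma \ref{PQ}, gives
$$
k!(k\!-\!1)! \, T_k(-a)
= -\sum_{|J|=k} \frac{m_J}{J_{\rm last}+a} \, P_{2J},
$$
where $J_{\rm last}$ is the last entry of $J$. It remains to note that, by
\eqref{m-def},
\[
m_{(J,a)} = -\frac{N!(N\!-\!1)!}{k!(k\!-\!1)! \, a!(a\!-\!1)!} \,
\frac{m_J}{J_{\rm last}+a}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We multiply \eqref{expansion} by $\nu$ and let $\nu \to \infty$. By
\eqref{infty},
$$
(N\!-\!1)!^2 \, b_N = \sum_{|J|+a=N} m_{(J,a)} P_{2J}(\D_a b).
$$
Now we apply Lemma \ref{PQ}. For $b = \H f$, we have $b_N = H_N f$ and
$\D_a b = P_{2a} f$. This gives \eqref{main-P}. For $b = w'$, we have
$b_N = N 2^{2N} w_{2N}$ and $\D_a b = (-1)^a Q_{2a}$. This gives
\eqref{main-Q}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Explicit formulas}\label{explicit}

The two remaining main results of \cite{J-ex} and \cite{FG-Juhl} follow from
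Lemma \ref{first}. For $I=(I_1,\dots,I_\ell)$ of size $N$, let
$\sigma_j = I_j + \cdots + I_\ell$,
$\M_{2I} = \M_{2I_1} \circ \cdots \circ \M_{2I_\ell}$ and
$$
n_I = (N\!-\!1)!^2 \prod_{j=1}^\ell \frac{1}{(I_j\!-\!1)!^2}
\prod_{j=2}^\ell \frac{1}{\sigma_j (N-\sigma_j)}.
$$

\begin{corr}\label{expl}
For all admissible $N$,
$$
P_{2N} = \sum_{|I|=N} n_I \M_{2I}, \qquad
(-1)^N Q_{2N} = \sum_{|J|+a=N} n_{(J,a)} \, 2^{2a} a!(a\!-\!1)! \,
\M_{2J}(w_{2a}).
$$
In particular, $P_{2N}$ is formally self-adjoint.
\end{corr}

\begin{proof}
Iteration of \eqref{rec} gives
$$
u_N(\nu) = \sum_{|I|=N} \frac{H_{I_1} \cdots H_{I_{\ell-1}} b_{I_\ell}}
{\prod_{j=1}^\ell \sigma_j (\nu-\sigma_j)}.
$$
Only the factor $j=1$ of the denominator vanishes at $\nu=N$. Hence Lemma
\ref{first} and \eqref{main-P} imply
$$
\D_N b = \sum_{|J|+a=N} n_{(J,a)} (a\!-\!1)!^2 \M_{2J}(b_a).
$$
We take $b = \H f$ and $b = w'$. The last claim holds since the $H_j$ are
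formally self-adjoint and $n_I$ is invariant under reversal of $I$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Round spheres and pseudo-spheres}\label{spheres}

We consider $\S^q \times \S^p$ with the metric $g_{\S^q} - g_{\S^p}$ and
$n=q+p$. For $p=0$, the second factor is omitted, and we have the round
sphere. Here
$$
h_s = (1-s)^2 g_{\S^q} - (1+s)^2 g_{\S^p}, \qquad
w = (1-s)^{q/2} (1+s)^{p/2}.
$$
Indeed, in the coordinates $y=t(1-s)$ and $z=t(1+s)$, the metric \eqref{amb}
is the flat metric $(dy^2+y^2 g_{\S^q}) - (dz^2+z^2 g_{\S^p})$. It defines
$P_{2N}$ for all $N$ and in every dimension, including $n \le 2$. The above
proofs apply to these cases as well (see Section \ref{comments}). Let
$Y_q = \Delta_{\S^q} - \frac q2 (\frac q2 - 1)$ and $Y_0=0$.

\begin{thm}[\cite{J-power}, Theorems 6.1 and 7.3; \cite{JK}]
For all $N \ge 1$,
$$
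\M_{2N} = N!(N\!-\!1)! \, \big(Y_q + (-1)^N Y_p\big).
$$
In particular, $\M_{2N} = N!(N\!-\!1)! \, P_2$ on $\S^n$.
\end{thm}

\begin{proof}
Let $\alpha=q/2$ and $\beta=p/2$. We have
$$
\frac{w'}{w} = -\frac{\alpha}{1-s} + \frac{\beta}{1+s}, \qquad
\frac{w''}{w} = \frac{\alpha(\alpha-1)}{(1-s)^2}
+ \frac{\beta(\beta-1)}{(1+s)^2} - \frac{2\alpha\beta}{1-s^2},
$$
and therefore
$$
\frac{s w'' + (1-\alpha-\beta) w'}{w}
= \frac{\alpha(\alpha-1)}{(1-s)^2} - \frac{\beta(\beta-1)}{(1+s)^2}.
$$
Since $w$ is constant along $M$, it follows that
$\H(s) = (1-s)^{-2} Y_q - (1+s)^{-2} Y_p$. Thus
$H_N = N(Y_q + (-1)^N Y_p)$, and we apply \eqref{main-P}.
\end{proof}

Similarly, the binomial expansion of $w$ shows that the sum in \eqref{main-Q}
equals
$$
N!(N\!-\!1)! \sum_{k=0}^N (-1)^k \binom{q/2}{k} \binom{p/2}{N-k}.
$$
This contains Theorems 9.1 and 9.2 of \cite{J-power}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
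\section{The third and the fourth power of the Laplacian}\label{fourth}

Let $A^0 = A - A(1)$ denote the non-constant part of an operator $A$. By
\eqref{main-P},
\begin{equation}\label{nonconst}
P_{2N}^0 = \P_{2N}^0 - (N\!-\!1)!^2 \, \delta(e_{N-1} d),
\quad \mbox{where} \quad h_s^{-1} = \sum_{k \ge 0} e_k s^k.
\end{equation}
In the locally conformally flat case, $e_{N-1} = N 2^{N-1} \Rho^{N-1}$. For
general metrics, we use Graham's expansion \cite[(2.22)]{G-ext}
$$
h_s = 1 - 4\Rho s + 4\big(\Omega^{(1)} + \Rho^2\big) s^2
- \frac83 \big(\Omega^{(2)} + 2(\Rho\Omega^{(1)} + \Omega^{(1)}\Rho)\big) s^3
+ \cdots
$$
in terms of the extended obstruction tensors $\Omega^{(k)}$. The first of
these is $\Omega^{(1)} = \B/(4-n)$, where $\B$ is the Bach tensor. For even
$n$, the term of order $s^k$ is valid if $2k<n$.

\begin{thm}
Let $n$ be odd, or let $n \ge 6$ and $n \ge 8$, respectively. Then
\begin{align*}
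P_6^0 & = \P_6^0 - 48\,\delta(\Rho^2 d) - \frac{16}{n-4}\,\delta(\B d), \\
P_8^0 & = \P_8^0 - 96\,\delta\big(\big[\Omega^{(2)}
- 4(\Rho\Omega^{(1)} + \Omega^{(1)}\Rho) + 12\Rho^3\big] d\big).
\end{align*}
For $n=8$, the right-hand side of the second formula is the critical
GJMS-operator $P_8$. In particular, it is formally self-adjoint and
conformally covariant.
\end{thm}

\begin{proof}
Inverting the series for $h_s$, we find $e_1 = 4\Rho$,
$$
e_2 = 12\Rho^2 - 4\Omega^{(1)} \quad \mbox{and} \quad
e_3 = \frac83 \big(\Omega^{(2)} - 4(\Rho\Omega^{(1)} + \Omega^{(1)}\Rho)
+ 12\Rho^3\big).
$$
We insert these in \eqref{nonconst}. For $n=8$, we have $P_8(1)=0$. The last
claim now follows from Corollary \ref{expl} and \eqref{covar}.
\end{proof}

This contains Theorems 4.2, 5.1 and 11.1 of \cite{J-power}. It also includes
the identification with $P_8$, which was left open there and settled in
\cite{J-ex}.

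%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The conformal variation of the primary parts}\label{variation}

Theorem \ref{main} came from the leading term of \eqref{expansion} at
infinity. The next term yields the variational formula on which the approach
of \cite{J-power} rests. For fixed $N$ and $\varphi \in C^\infty(M)$, we write
$$
\dot A = (d/d\varepsilon)|_0 \big( e^{(\f+N)\varepsilon\varphi} \circ
A(e^{2\varepsilon\varphi}g) \circ e^{-(\f-N)\varepsilon\varphi} \big).
$$

\begin{thm}[\cite{J-power}, Theorem 3.1]
For all admissible $N$,
$$
\dot\P_{2N} = \sum_{j=1}^{N-1} \binom{N-1}{j-1}^2 (N-j) \,
[\M_{2j},[\M_{2N-2j},\varphi]].
$$
\end{thm}

\begin{proof}
Let $K_j = \M_{2j}/(j!(j-1)!) = H_j/j$. For $|I|=N$, let
$A_I = m_I P_{2I}/(N!(N-1)!)$, so that $K_N = \sum_I A_I$. As in
\cite{J-power}, we apply \eqref{covar} to each factor of $P_{2I}$. This
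inserts $\varphi$ on the left with weight $N-I_1$, on the right with weight
$N-I_\ell$, and after the $i$-th factor, $i<\ell$, with weight
$-(I_i+I_{i+1})$. The latter weight cancels the corresponding factor of
$m_I$. Hence
$$
\dot K_N = E\varphi + \varphi E^* + \sum_{j+k=N} K_j \varphi K_k,
\qquad E = \sum_{|I|=N} (N-I_\ell) A_I,
$$
where $j,k \ge 1$. Here we used that the $P_{2a}$ are formally self-adjoint
and that $m_I$ is invariant under reversal of $I$. By \eqref{expansion},
$$
(\nu-N) T_N(\nu) = \sum_{|I|=N} \frac{\nu-N}{\nu-I_\ell} A_I
= K_N - E/\nu + O(\nu^{-2}).
$$
Comparing the coefficients of $1/\nu$ in \eqref{rec-T}, we find
$NE = -\sum_{j+k=N} j K_j K_k$. Therefore
$$
N \dot K_N = -\sum_{j+k=N} j \, [K_j,[K_k,\varphi]].
$$
Since $\dot P_{2N}=0$, we have $\dot\P_{2N} = -N!(N-1)! \dot K_N$, and the
assertion follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
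\section{Further comments}\label{comments}

The Einstein equation was not used in the proof of Theorem \ref{main}. Even
the independence of \eqref{P-def} of the extension is a formal consequence of
the relation
$$
L_\nu \circ s = s L_{\nu-2} + (1-\nu).
$$
Indeed, moving $s$ to the left through $L_{2-N} \cdots L_N$ shows that
$\D_N L_N (su) = \sum_\nu (1-\nu) \, \D_N u = 0$, where $\nu$ runs through
$2-N, 4-N, \dots, N$. Thus \eqref{main-P} and \eqref{main-Q} hold for all $N$,
in any dimension, and for any smooth family of metrics $h_s$, provided that
$P_{2N}$ and $Q_{2N}$ are defined by \eqref{amb}--\eqref{Q-def}. In
particular, they hold to all orders for Einstein metrics in even dimensions.
The Einstein equation serves to make these objects depend only on $g$ and to
ensure \eqref{covar}.

Finally, we make the relation to \cite{Ga} precise. The substitutions
$u = s^{\nu/2}\psi$ and $s = e^{i\xi}$ formally turn $L_\nu u = 0$ into
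$$
-\frac{d^2\psi}{d\xi^2} + \Big( \sum_{j \ge 1} H_j e^{ij\xi} \Big) \psi
= \frac{\nu^2}{4} \psi.
$$
This is a Hill equation of Gasymov's type with an operator-valued potential.
Up to normalization, the GJMS-operators are its norming constants. From this
point of view, Corollary \ref{expl} solves the direct spectral problem, and
\eqref{main-P} solves the inverse problem.

\end{document}
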